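\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem*{ohtheorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\SU{{\rm SU}}

\begin{document}

\title[Hamiltonian stability of a non-parallel Lagrangian orbit]
{An elementary proof of the Hamiltonian stability of a non-parallel
minimal Lagrangian orbit in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bedulli--Gori and Ohnita that
$\C\P^3$ contains a homogeneous Hamiltonian stable minimal Lagrangian
submanifold whose second fundamental form is not parallel. Stability
follows from one commutator inequality, applied along two circle
subgroups of $\SU(2)$.
\end{abstract}

\maketitle

\section*{Introduction}

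The purpose of this note is to verify by elementary means that a certain
$\SU(2)$-orbit in $\C\P^3$ is minimal, Lagrangian, Hamiltonian stable and
not parallel.

Let $L$ be a compact connected minimal Lagrangian submanifold of a
K\"ahler manifold with complex structure $J$. The {\em Hamiltonian
variations} of $L$ are those with normal velocity $J\,{\rm grad}f$ for some
$f\in C^\infty(L)$, and $L$ is {\em Hamiltonian stable} when none of them
has negative second variation of volume. Write $\lambda_1(L)$ for the least
positive eigenvalue of the Laplacian $\Delta=d^*d$ on functions. Apart from
textbook facts, the only result we use is the following criterion
\cite{O}.

\begin{ohtheorem}[Oh]
A compact connected minimal Lagrangian submanifold $L$ of a K\"ahler
manifold with ${\rm Ric}=\kappa g$ is Hamiltonian stable precisely when
$\lambda_1(L)\geq\kappa$.
\end{ohtheorem}

We normalize the Fubini--Study metric of $\C\P^3$ to have holomorphic
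sectional curvature $4$, so that $\kappa=8$. None of the properties in
Theorem \ref{main} below depends on this choice of scale.

Amarzaya and Ohnita \cite{AO} proved Hamiltonian stability for the compact
minimal Lagrangian submanifolds embedded in $\C\P^n$ with parallel second
fundamental form, and asked whether any others are stable. The answer was
found by Bedulli and Gori \cite{BG} and, independently, by Ohnita
\cite{Oh2}.

\begin{theorem}\label{main}
In $\C\P^3$ with the Fubini--Study metric there is a compact homogeneous
minimal Lagrangian submanifold $L$ which is Hamiltonian stable and has
non-parallel second fundamental form.
\end{theorem}

We keep their example. Its local geometry goes back to Chen, Dillen,
Verstraelen and Vrancken \cite{CDVV}, and its topology was studied by Chiang
\cite{Ch}. The known proofs of its stability decompose the functions on $L$
into irreducible representations of $\SU(2)$. In \cite{BG} this requires
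the Peter--Weyl theorem, Freudenthal's formula, and a list of the vectors
fixed by the isotropy group in each representation, in six cases according
to the degree modulo $12$. The other three properties are deduced there
from a general theorem on Lagrangian orbits and from the classification of
parallel submanifolds.

Here those three properties are read off from the derivatives of one cubic
polynomial. For stability we use two isotropy elements, of orders $6$ and
$4$, one after the other. The first forces an eigenfunction with eigenvalue
less than $8$ to be constant along one family of circles. Such a function
is then an eigenfunction of a round metric as well, so the same argument
applies to the second element and makes the function constant. No spectrum
has to be known, not even that of a round sphere.

The tools are classical. Fourier expansion along Hopf circles is the usual
way to study the Laplacian of a Berger sphere \cite{Ta,BB}, and inequality
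\eqref{comm} is the commutator bound familiar from angular momentum and from
magnetic Laplacians \cite{AHS}. A bound of the same form as the threshold in
our Lemma is obtained by Lauret \cite{La} inside each irreducible
representation. Our contribution is the two-step argument, which removes
the need for representation theory.

\section{The orbit $L\subset\C\P^3$ and the estimate $\lambda_1(L)\geq 8$}

\paragraph{\bf The orbit and its metric}
Let $u,v$ be the standard basis of $\C^2$. The group $G=\SU(2)$ acts
unitarily on $S^3\C^2\cong\C^4$, where
$u^3,\sqrt3\,u^2v,\sqrt3\,uv^2,v^3$ is a unitary basis. The Hopf map
$\pi\colon S^7\to\C\P^3=\P(S^3\C^2)$ is a Riemannian submersion. Its
horizontal space at $w$ is the Hermitian complement $w^\perp$, on which
$d\pi$ is complex linear. Put
\[
q=\tfrac1{\sqrt2}(u^3+v^3),\qquad
\varphi\colon G\to S^7,\quad \varphi(x)=xq,\qquad L=\pi(\varphi(G)).
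\]
As an orbit of $G$, the set $L$ is a compact connected homogeneous
submanifold. The matrices
\[
H=\begin{bmatrix} i&0\\0&-i\end{bmatrix},\qquad
X=\begin{bmatrix} 0&1\\-1&0\end{bmatrix},\qquad
Y=\begin{bmatrix} 0&i\\i&0\end{bmatrix}
\]
satisfy $[H,X]=2Y$, $[X,Y]=2H$ and $[Y,H]=2X$. They act on polynomials in
$u,v$ as derivations, and on functions on $G$ as left-invariant vector
fields. For $A,B\in\mathfrak{su}(2)$ the two actions are related by
$(A\varphi)(x)=x(Aq)$ and $(AB\varphi)(x)=x(ABq)$. We have
\begin{equation}\label{first}
Hq=\tfrac{3i}{\sqrt2}(u^3-v^3),\qquad
Xq=\tfrac{3}{\sqrt2}(uv^2-u^2v),\qquad
Yq=\tfrac{3i}{\sqrt2}(uv^2+u^2v).
\end{equation}
Thus $q,Hq,Xq,Yq$ are mutually orthogonal for the {\em Hermitian} product,
with squared norms $1,9,3,3$. It follows that $\varphi$ is a horizontal
immersion, that $\pi\circ\varphi\colon G\to L$ is a local diffeomorphism,
and that $L$ is Lagrangian. It also follows that
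$H/3,\,X/\sqrt3,\,Y/\sqrt3$ is an orthonormal frame for the metric pulled
back to $G$. From now on we compute on $G$, with this metric.

The volume element is a Haar measure. Since $G$ is compact it is
bi-invariant, so $H,X,Y$ are skew-symmetric in $L^2(G)$. Hence
\begin{equation}\label{lap}
\Delta=-\tfrac19H^2-\tfrac13(X^2+Y^2).
\end{equation}

\medskip
\paragraph{\bf The second fundamental form}
Differentiating \eqref{first} gives
\begin{equation}\label{second}
\begin{gathered}
H^2q=-9q,\qquad XHq=-3Yq,\qquad YHq=3Xq,\\
X^2q=-3q-2iYq,\qquad Y^2q=-3q+2iYq.
\end{gathered}
\end{equation}
Let $W$ be the real span of $Hq,Xq,Yq$, so that
$\C^4=\C q\oplus W\oplus iW$. Because $\varphi$ is horizontal, $d\pi$ takes
the $W$-component of $ABq$ to the covariant derivative $\nabla_AB$ of $L$,
and the $iW$-component to the second fundamental form $\sigma(A,B)$. So
\eqref{second} yields
\[
\sigma(H,\cdot\,)=0,\qquad \sigma(X,X)=-2JY=-\sigma(Y,Y),\qquad
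\nabla_YH=3X,
\]
at the identity, and therefore everywhere by $G$-invariance. The trace of
$\sigma$ vanishes, so $L$ is minimal. Moreover, as $\sigma(H,\cdot\,)$ is
identically zero,
\[
(\nabla_Y\sigma)(H,X)=-\sigma(\nabla_YH,X)=6JY\neq0,
\]
so $\sigma$ is not parallel.

\medskip
\paragraph{\bf The estimate of $\lambda_1(L)$}
We shall apply the next statement twice.

\begin{lemma}
Let $(A,B,C)$ be a cyclic permutation of $(H,X,Y)$, let $\alpha,\beta>0$,
and let $n$ be a positive integer. Suppose that $f\in C^\infty(G)$ is
invariant under right translation by $\exp(2\pi A/n)$ and that
\begin{equation}\label{eig}
-\alpha A^2f-\beta(B^2+C^2)f=\lambda f
\qquad\text{with}\qquad \lambda<\alpha n^2+2\beta n.
\end{equation}
Then $Af=0$.
\end{lemma}

\begin{proof}
The function $t\mapsto f(x\exp tA)$ has period $2\pi/n$, so its Fourier
coefficients
\[
f_m(x)=\frac1{2\pi}\int_0^{2\pi}e^{-imt}f(x\exp tA)\,dt
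\]
vanish unless $n$ divides $m$. Fix $m$ with $|m|\geq n$ and put $h=f_m$, so
that $Ah=imh$. Since ${\rm Ad}(\exp tA)$ fixes $A$ and rotates the pair
$B,C$, right translation by $\exp tA$ commutes with the operator in
\eqref{eig}. Hence $h$ solves the same equation as $f$. From $[B,C]=2A$ and
skew-symmetry we get, in $L^2(G)$,
\begin{equation}\label{comm}
2|m|\,\|h\|^2=|\langle[B,C]h,h\rangle|
=|\langle Bh,Ch\rangle-\langle Ch,Bh\rangle|
\leq\|Bh\|^2+\|Ch\|^2.
\end{equation}
Therefore
\[
\lambda\|h\|^2=\alpha m^2\|h\|^2+\beta\bigl(\|Bh\|^2+\|Ch\|^2\bigr)
\geq(\alpha n^2+2\beta n)\|h\|^2,
\]
and $h=0$. Only $f_0$ remains, so $f(x\exp tA)$ does not depend on $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Oh's criterion, it remains to show that an eigenfunction of $L$ with
eigenvalue $\lambda<8$ is constant. Let $f$ be its pull-back to $G$. The
elements
\[
a=\exp\tfrac{2\pi}6H=
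\begin{bmatrix} e^{i\pi/3}&0\\0&e^{-i\pi/3}\end{bmatrix},\qquad
b=\exp\tfrac{2\pi}4Y=\begin{bmatrix} 0&i\\i&0\end{bmatrix}
\]
satisfy $aq=-q$ and $bq=-iq$, so $f$ is invariant under right translation
by both.

By \eqref{lap}, the Lemma applies with $A=H$, $n=6$, $\alpha=\frac19$ and
$\beta=\frac13$, because $\frac{36}9+\frac{12}3=8$. Thus $Hf=0$.

The coefficient of $H^2$ in \eqref{lap} is now irrelevant to $f$, and we may
write
\[
-\tfrac13Y^2f-\tfrac13(H^2+X^2)f=\lambda f.
\]
The Lemma applies again, with $A=Y$, $n=4$ and $\alpha=\beta=\frac13$,
because $\frac{16}3+\frac83=8$. Thus $Yf=0$.

Finally $Xf=\frac12[Y,H]f=0$, so $f$ is constant.
\end{proof}

\begin{remark}
The estimate is sharp, as it must be by Ono's general upper bound
\cite{Ono}. To see this directly, choose a traceless Hermitian operator $T$
on $\C^4$ with $\langle Tq,q\rangle\neq0$. The non-zero function
$f=\langle T\varphi,\varphi\rangle$ descends to $L$. By \eqref{lap} and
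\eqref{second} we have $\Delta\varphi=3\varphi$. Since
$\varphi,\,H\varphi/3,\,X\varphi/\sqrt3,\,Y\varphi/\sqrt3$ is a unitary
frame, the product rule gives $\Delta f=6f-2({\rm tr}\,T-f)=8f$. This
recovers the value $\lambda_1(L)=8$ found in \cite{BG}.
\end{remark}

\end{document}
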